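# Unique Determination of Exponentially Decaying Yang–Mills Potentials and Elastic Media at a Fixed Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension $n\ge3$, the scattering amplitude at one positive energy determines an exponentially decaying Yang–Mills potential and matrix electric potential up to gauge. We also prove that the elastic scattering amplitude at one frequency determines both Lamé parameters and the density of a smooth isotropic medium that approaches a homogeneous one exponentially. For these systems the transport equations need not have solutions normalized at infinity, which obstructs the usual continuation of Faddeev solutions. We continue the orthogonality identity itself, through a chain of spaces of exponentially growing solutions. A global Carleman estimate then gives matrix moment identities for all transport amplitudes of moderate growth. The moments produce a relative transport normalized at infinity, and its holomorphic dependence on the null direction determines the coefficients. The coefficients may be arbitrarily large, and the decay rate may be arbitrarily small.

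## 1. Introduction

### 1.1. The two models and the inverse problem

Fix $n\ge3$ and $\delta>0$. The Schrödinger operator with an external Yang–Mills potential, at energy $k^2>0$, is
$$
P=-(\nabla+iA)\cdot(\nabla+iA)+V-k^2 .\tag{1.1}
$$
Here $V$ and the $n$ components of $A$ are Hermitian $m\times m$ matrix functions on $\mathbb R^n$. We assume that $A$ is Lipschitz, that $V$ is measurable, and that
$$
|A|+|\nabla A|+|V|\le Ce^{-\delta|x|}.\tag{1.2}
$$

The isotropic elasticity operator at frequency $\omega>0$ is
$$
P=-L-\omega^2\rho,\qquad Lu=\operatorname{div}\big(\lambda(\operatorname{div}u)I+\mu(\nabla u+\nabla u^T)\big).\tag{1.3}
$$
Its coefficients are real and smooth. For some constants $\lambda_0,\mu_0,\rho_0$ and every multi-index $\alpha$, they satisfy
$$
\inf\mu,\ \inf(\lambda+\mu),\ \inf\rho>0,\qquad |\partial^\alpha(\lambda-\lambda_0,\mu-\mu_0,\rho-\rho_0)|\le C_\alpha e^{-\delta|x|}.\tag{1.4}
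$$

In either case write $P=P_0+W$, where $P_0$ is the constant-coefficient limit at infinity. Its symbol satisfies
$$
P_0(\xi)^{-1}=\sum_l\frac{Q_l(\xi)}{\xi\cdot\xi-k_l^2}.\tag{1.5}
$$
For (1.1) there is one term, with $Q=I$. For (1.3) there are two:
$$
k_s^2=\frac{\omega^2\rho_0}{\mu_0},\quad k_p^2=\frac{\omega^2\rho_0}{\lambda_0+2\mu_0},\qquad Q_s=\frac{k_s^2I-\xi\xi^T}{\omega^2\rho_0},\quad Q_p=\frac{\xi\xi^T}{\omega^2\rho_0}.
$$
On the real sphere $|\xi|=k_l$, the matrix $Q_l(\xi)$ is a positive multiple of the orthogonal projection onto $\ker P_0(\xi)$. The outgoing and incoming free resolvents are
$$
R^\pm=\sum_lQ_l(-i\nabla)(-\Delta-k_l^2\mp i0)^{-1}.
$$

Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\mathcal X=e^{-\delta\langle x\rangle/2}L^2$. A *plane wave* is a solution of $P_0u_0=0$ equal to a constant vector times $e^{i\xi\cdot x}$, with $\xi$ real. By Proposition C.1, each plane wave gives exactly one solution of $Pu=0$ of the form $u=u_0+R^+g$ with $g\in\mathcal X$. For this *scattering solution*, $g=-Wu$. The *scattering amplitude* is
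$$
\mathfrak a(u_0,v_0)=\int_{\mathbb R^n}v_0^*\,Wu\,dx ,\tag{1.6}
$$
where $u_0,v_0$ range over all plane waves. Up to known constants, these numbers are the far-field patterns of the scattered waves.

The inverse problem is to recover the coefficients of $P$ from (1.6) at one value of $k$ or $\omega$.

### 1.2. Earlier results and discussion

For compactly supported coefficients, fixed-energy scattering data are equivalent to Cauchy data on a large sphere. Uniqueness for scalar potentials then follows from the complex geometrical optics (CGO) solutions of Sylvester and Uhlmann [21]. This reduction is unavailable without compact support.

Novikov [17] proved uniqueness for exponentially decaying scalar potentials in three dimensions. Eskin and Ralston [8] included a scalar magnetic potential for $n\ge3$. Uhlmann and Vasy [22] gave a proof for electric potentials based on density of scattering solutions. Päivärinta, Salo and Uhlmann [20] extended that proof to (1.1)–(1.2) with $m=1$. Decay assumptions matter here: Grinevich and Novikov [11] constructed transparent Schwartz potentials in the plane.

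These uniqueness proofs continue normalized Faddeev solutions analytically to large complex frequencies. In the presence of first-order terms they use a transport solution tending to one at infinity, which is obtained by exponentiating a Cauchy transform. A matrix transport equation need not have an invertible solution tending to the identity.

Exponentially decaying Yang–Mills potentials were studied, under additional restrictions, by Eskin and Ralston [9]. Eskin [6] proved global uniqueness for smooth compactly supported potentials, and Cekić [3] obtained further results for the boundary problem. For noncompact potentials in the plane and an interval of energies, Eskin [7, Theorem 4.1] assumes the existence of normalized transport solutions as his Condition (A). Novikov's counterexamples [18] for the planar non-abelian Radon transform show that results for compact support need not extend to decaying fields. To our knowledge, fixed-energy uniqueness for arbitrary exponentially decaying Yang–Mills potentials has remained open.

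The same normalization difficulty occurs in elasticity [16, 10]. Global uniqueness for the static problem in a bounded three-dimensional body was recently proved by OpenAI [19] and by Diao and Durdiev [4]. Reconstruction is studied in [23], and the fixed-frequency boundary problem in [5]. Hähner [13] recovered the density from far-field data when the Lamé parameters are constant. These works concern bounded bodies or compactly supported inhomogeneities.

### 1.3. Main theorems and key ideas

**Theorem 1.1.** *Let $n\ge3$, and let the Hermitian pairs $(A_j,V_j)$, $j=1,2$, satisfy (1.2). Suppose that their scattering amplitudes agree at one energy $k^2>0$. Then there is $G:\mathbb R^n\to U(m)$, with $|\partial^\alpha(G-I)|\le Ce^{-\delta|x|}$ for $|\alpha|\le2$, such that*
$$
A_1=G^{-1}A_2G-iG^{-1}\nabla G,\qquad V_1=G^{-1}V_2G .
$$

**Theorem 1.2.** *Let $n\ge3$, and let $(\lambda_j,\mu_j,\rho_j)$, $j=1,2$, satisfy (1.4) with the same constants $(\lambda_0,\mu_0,\rho_0)$. If their scattering amplitudes agree at one frequency $\omega>0$, then*
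$$
\lambda_1=\lambda_2,\qquad\mu_1=\mu_2,\qquad\rho_1=\rho_2 .
$$

**Remark 1.3.** No smallness, genericity or solvability condition is assumed, and no positive energy is excluded. The regularity and decay in Theorem 1.1 are those of the scalar theorem of [20]. The gauge freedom cannot be removed, since multiplication by $G$ changes a scattering solution only by an exponentially decaying term.

**Remark 1.4.** Two steps overcome the lack of compact support. The first is Theorem 4.3. It shows that the orthogonality identity implied by the data holds for all solutions growing roughly like $e^{\pm b\cdot x}$, for every $b\in\mathbb R^n$. Its proof uses the connectedness of a complex quadric inside a tube, and it does not require Faddeev solutions to exist. The case $b=0$ follows the density argument of [22, 20].

The second is a Carleman estimate on all of $\mathbb R^n$ with weight $\tau e\cdot x+N\langle x\rangle^{1/2}$. The added term is strictly subharmonic on every two-plane, so it absorbs large first-order coefficients. It is also sublinear, so the resulting solutions are admissible in Theorem 4.3. This is a global variant of the convexification in [15], and its transport counterpart is an estimate of Hörmander type [14].

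The passage from matrix moments to a relative transport, followed by holomorphic dependence on the null direction, goes back to Eskin [6]; see also [3, 4]. We give a version on unbounded leaves. For elasticity we use the factorization of [2, 10] in the form given in [4]. We also use the device of [4, Section 3] for obtaining the missing polarizations from a first correction. Related rigidity arguments appear in [4, 19, 23].

### 1.4. Organization and notation

Section 2 reduces both models to Laplace-type systems, and Section 3 constructs global CGO solutions. Section 4 derives the matrix moments and the relative transport. Section 5 recovers the connection and the Lamé parameters, and Section 6 completes both proofs. The appendices contain the Carleman estimate, the transport frames and the direct problem.

The dot product is complex bilinear. We write $(f,g)=\int g^*f\,dx$, with a trace for matrices, and $\|\cdot\|$ for the $L^2$ norm.

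A *null vector* is a nonzero $\theta\in\mathbb C^n$ with $\theta\cdot\theta=0$, and $D_\theta=\theta\cdot\nabla$. Every null vector is a positive multiple of a *normalized* one, $\theta=e+ie'$ with $e,e'$ real and orthonormal. For normalized $\theta$, let $z=\theta\cdot x$, and let $x'\in\mathbb R^{n-2}$ be the component of $x$ orthogonal to $e,e'$. Then $D_\theta=2\partial_{\bar z}$ on the *leaves* $x'=\text{const}$.

| Notation | Meaning |
|---|---|
| $\sigma$ | The weight $\langle x\rangle^{-3/4}$ |
| $\Vert f\Vert_N$ | The norm $\Vert e^{N\langle x\rangle^{1/2}}f\Vert$, for $N\in\mathbb R$ |
| $\mathcal D$ | Functions with $\Vert f\Vert_N<\infty$ for every $N$ |
| $\mathcal M$ | Functions of moderate growth: $\Vert f\Vert_{-N}<\infty$ for some $N$ |
| $a_\tau\Rightarrow a$ | For some $N$, $\Vert a_\tau-a\Vert_{-N}+\tau^{-1}\Vert\nabla a_\tau\Vert_{-N}\to0$ as $\tau\to\infty$ |
| $\mathcal E^j(K),\ \mathcal G^j(K),\ \mathcal N(P,K)$ | Exponentially weighted spaces; Section 4.1 |

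## 2. Reduction to Laplace-type systems

### 2.1. Laplace-type and transport operators

A matrix operator $\mathcal P=\Delta+2B\cdot\nabla+E$ is called *of Laplace type* if $B$ is Lipschitz and
$$
|B|+|\nabla B|+|E-E_\infty|\le C\sigma
$$
for a constant real diagonal matrix $E_\infty$. This class is closed under formal adjoints. For (1.1), the operator $-P$ is of Laplace type with $B=iA$.

Let $\varphi$ be smooth and real, with bounded derivatives of all positive orders. Summing interior elliptic estimates over unit balls gives
$$
\|e^\varphi v\|_{H^2}\le C\big(\|e^\varphi Pv\|+\|e^\varphi v\|\big)\tag{2.1}
$$
whenever the right side is finite. This holds for both models, for Laplace-type operators, and for the operator $M$ below. The corresponding higher-order estimates hold for (1.3) and $M$.

A *transport operator* in the null direction $\theta$ is $\mathcal T=D_\theta+\Gamma$, where $\Gamma$ is a Lipschitz square matrix satisfying
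$$
|\Gamma-\Gamma_\infty|+|\nabla\Gamma|\le Ce^{-\delta|x|},\qquad\Gamma_\infty\text{ constant and nilpotent}.\tag{2.2}
$$
Its adjoint is a transport operator in the direction $-\bar\theta$. Two transport operators $\mathcal T_j=D_\theta+\Gamma_j$, possibly of different sizes, define the *relative operator*
$$
\mathcal T_{21}w=D_\theta w+\Gamma_2w-w\Gamma_1\tag{2.3}
$$
on rectangular matrices. It is again a transport operator, because left and right multiplication commute.

### 2.2. Factorization of the elasticity operator

Under (1.4), set
$$
\kappa=\frac{\lambda+\mu}{\lambda+2\mu},\qquad\ell=\log\mu,\qquad c=\mu^{-1/2},\qquad d=\kappa\sqrt\mu,
$$
$$
F=2c\big[\nabla^2\ell-\nabla\ell\otimes\nabla\ell+(|\nabla\ell|^2-\Delta\ell)I\big].
$$
Both $\kappa$ and $1-\kappa$ have positive lower bounds. On $\mathbb C^n\oplus\mathbb C$-valued functions define
$$
T(v,f)=cv+\mu^{-1}\nabla f-f\nabla\mu^{-1},\qquad S(v,f)=\sqrt\mu\,v+\nabla\frac f{1-\kappa}.
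$$
For $n=3$ and $\omega=0$, the next identity is [4, Proposition 2.1].

**Proposition 2.1.** *The operator (1.3) satisfies $-PT=SM$, where*
$$
M\binom vf=\binom{\Delta v-(\operatorname{div}v)\nabla\ell+F\nabla f}{\Delta f+d\operatorname{div}v}+E\binom vf .\tag{2.4}
$$
*The matrix $E$ is real and smooth. The difference $E-\operatorname{diag}(k_s^2I_n,k_p^2)$ and all its derivatives are $O(e^{-\delta|x|})$.*

*Proof.* Write
$$
Lu=\mu\Delta u+(\nabla\mu\cdot\nabla)u-(\operatorname{div}u)\nabla\mu-(\nabla^2\mu)u+\nabla\big((\lambda+\mu)\operatorname{div}u+u\cdot\nabla\mu\big).
$$
Since $2\mu\nabla c+c\nabla\mu=0$ and $(1-\kappa)(\lambda+\mu)c=d$, this gives
$$
L(cv)=S\big(\Delta v-(\operatorname{div}v)\nabla\ell+E'v,\ d\operatorname{div}v+E''v\big),
$$
where every term of $E'$ and $E''$ contains a derivative of $\mu$.

Put $a=\mu^{-1}$. The symmetric gradient of $a\nabla f-f\nabla a$ is $a\nabla^2f-f\nabla^2a$. Taking the divergence of the stress and using $2\mu((\Delta a)I-\nabla^2a)=\sqrt\mu F$, we obtain
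$$
L(a\nabla f-f\nabla a)=S\big(F(\nabla f+f\nabla\ell),\ \Delta f-\mu(\Delta a)f\big).
$$
Finally,
$$
\rho T(v,f)=S\big(\rho av-cf(\nabla(\rho a)+\rho\nabla a),\ (1-\kappa)\rho af\big).
$$
Adding the first two identities and $\omega^2$ times the third proves the claim. ∎

The coefficient $d$ does not decay. However, (2.4) shows that
$$
\Omega M\Omega^{-1}\text{ is of Laplace type for }\Omega=\operatorname{diag}(I_n,\langle x\rangle^{-1}).\tag{2.5}
$$

### 2.3. The physical lift and its transport

Taking adjoints gives $M^*S^*=-T^*P$. Thus every solution of $Pu=0$ has a lift
$$
S^*u=\big(\sqrt\mu\,u,\ -(1-\kappa)^{-1}\operatorname{div}u\big)
$$
annihilated by $M^*$.

If $Z=(v,f)$ solves $MZ=0$, then $u=TZ$ solves $Pu=0$. Eliminating $\Delta f$ from $\operatorname{div}u$ by (2.4) gives
$$
S^*TZ=JZ:=\big(v+c\nabla f+cf\nabla\ell,\ -c\operatorname{div}v+E'''Z\big),\tag{2.6}
$$
where $E'''$ is bounded. Consequently
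$$
e^{-\tau\theta\cdot x}Je^{\tau\theta\cdot x}=\tau J_\theta+J,\qquad J_\theta(v,f)=c\,(f\theta,-\theta\cdot v).\tag{2.7}
$$

The transport operators associated with $M$ and $M^*$ are, respectively, $D_\theta+\frac12\mathsf A_\theta$ and $\mathcal L_\theta=D_\theta-\frac12\mathsf A_\theta^T$, where
$$
\mathsf A_\theta(v,f)=\big(fF\theta-(\theta\cdot v)\nabla\ell,\ d\,\theta\cdot v\big).
$$
In particular, $\mathcal L_\theta^*$ is the transport operator of $M$ in the direction $-\bar\theta$. For $y=(p,\eta)$, the equation $\mathcal L_\theta y=0$ reads
$$
2D_\theta p=(d\eta-\nabla\ell\cdot p)\,\theta,\qquad2D_\theta\eta=\theta\cdot Fp .\tag{2.8}
$$
Let $\theta^\perp=\{p:\theta\cdot p=0\}$. The operator $\mathcal L_\theta$ restricts to a transport operator on functions with values in $Y_\theta=\theta^\perp\oplus\mathbb C$, and also on functions with values in $\mathbb C\theta\oplus\mathbb C$.

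## 3. Global CGO solutions and physical amplitudes

### 3.1. Weighted estimates and transport frames

For $\psi=N\langle x\rangle^{1/2}$ with $N>0$, and $\hat x=x/\langle x\rangle$, we have
$$
|\nabla\psi|\le\tfrac N2,\qquad\nabla^2\psi=\tfrac N2\sigma^2\big(I-\tfrac32\hat x\otimes\hat x\big).\tag{3.1}
$$
The trace of this Hessian on any two-plane is at least $N\sigma^2/4$. This positivity underlies the next two estimates. The first is proved in Appendix A.

**Proposition 3.1.** *Let $\mathcal P$ be of Laplace type. There are $N_0,C$ such that, for $N\ge N_0$, $\tau\ge CN$, $|e|=1$ and $\varphi=\tau e\cdot x+N\langle x\rangle^{1/2}$,*
$$
\tau\|\sigma e^\varphi v\|+\|\sigma e^\varphi\nabla v\|\le C\|e^\varphi\mathcal Pv\|,\qquad v\in e^{-\varphi}H^2 .
$$

We shall use that $C_c^\infty$ is dense for the graph norm $\|w\|_N+\|D_\theta w\|_N$, for every real $N$. This follows by truncation and mollification.

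**Lemma 3.2.** *Let $\mathcal T$ be a transport operator. There is $N_0$ such that the following hold for $N\ge N_0$.*

*(a) If $\|w\|_{N+1}+\|\mathcal Tw\|_{N+1}<\infty$, then $\|w\|_N\le C_N\|\mathcal Tw\|_{N+1}$. In particular, $\mathcal T$ is injective on $\mathcal D$.*

*(b) If $\|g\|_{-N}<\infty$, then $\mathcal Ta=g$ has a solution with $\|a\|_{-N-1}\le C_N\|g\|_{-N}$.*

*The constants are uniform when $|\theta|^{\pm1}$, $|\Gamma_\infty|$ and the constant in (2.2) remain bounded.*

*Proof.* By scaling, assume that $\theta$ is normalized. The matrix
$$
U=\exp\big(-\tfrac12\bar z\,\Gamma_\infty\big)\tag{3.2}
$$
and its inverse are polynomials, and $U^{-1}\mathcal TU=D_\theta+O(e^{-\delta|x|/2})$.

Let $\psi=(N+\frac12)\langle x\rangle^{1/2}$ and $\Lambda=e^\psi D_\theta e^{-\psi}$. For $h\in C_c^\infty$, (3.1) gives
$$
\|\Lambda h\|^2\ge([\Lambda^*,\Lambda]h,h)=2\int\nabla^2\psi(\theta,\bar\theta)|h|^2\,dx\ge\tfrac N2\|\sigma h\|^2 .
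$$
For large $N$ this absorbs the decaying coefficient, so
$$
\|\sigma e^\psi U^{-1}w\|\le C\|e^\psi U^{-1}\mathcal Tw\|,\qquad w\in C_c^\infty .
$$
The factors $\sigma^{-1}$ and $U^{\pm1}$ are polynomially bounded, and (a) follows by density. Part (b) follows from (a) for $\mathcal T^*$ and the Hahn–Banach theorem. ∎

The next lemma, proved in Appendix B, gives frames of polynomial growth on entire leaves. No normalization at infinity is asserted.

**Lemma 3.3.** *Let $\mathcal T$ be a transport operator.*

*(a) There is a locally finite family of real functions $\chi_l(x')\in C_c^\infty(\mathbb R^{n-2})$ with $\sum\chi_l^2=1$ and the following property. For a neighborhood $O_l$ of $\operatorname{supp}\chi_l$, there is a continuous invertible matrix $X_l$ on $\mathbb C\times O_l$ such that $\mathcal TX_l=0$ and $X_l^{\pm1}$ are polynomially bounded.*

*(b) For every $h\in C_c^\infty$ there is $b$ with $\mathcal Tb=h$ and $b,\nabla b\in\mathcal M$.*

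### 3.2. Solutions with a prescribed amplitude

Every transport solution of moderate growth is the limiting amplitude of exact solutions on $\mathbb R^n$. We include a source term, which is needed for elasticity.

**Theorem 3.4.** *Let $\mathcal P$ be of Laplace type or equal to $M$, and let $2B\cdot\nabla$ be its first-order part. Let $\theta=e+ie'$ be normalized. Suppose that $a$ and $g=(D_\theta+\theta\cdot B)a$ belong to $\mathcal M$. Then for large $\tau$ there are $a_\tau\Rightarrow a$ such that*
$$
\mathcal P(e^{\tau\theta\cdot x}a_\tau)=2\tau e^{\tau\theta\cdot x}g .
$$

*Proof.* Multiplication by $\Omega^{\pm1}$ preserves $\mathcal M$ and the convergence $\Rightarrow$. By (2.5), we may therefore assume that $\mathcal P$ is of Laplace type.

Fix a large $N$ with $\|a\|_{1-N}+\|g\|_{1-N}<\infty$. Choose $a^j\in C_c^\infty$ such that $a^j\to a$ and $g^j=(D_\theta+\theta\cdot B)a^j\to g$ in $\|\cdot\|_{1-N}$. Let $j=j(\tau)\to\infty$ so slowly that
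$$
\|\mathcal Pa^j\|_{1-N}+\|\nabla a^j\|_{1-N}=o(\tau).
$$
Since $\theta$ is null,
$$
f:=2\tau e^{\tau\theta\cdot x}g-\mathcal P(e^{\tau\theta\cdot x}a^j)=e^{\tau\theta\cdot x}\big(2\tau(g-g^j)-\mathcal Pa^j\big).
$$
With $\varphi$ as in Proposition 3.1, it follows that $\|\sigma^{-1}e^{-\varphi}f\|=o(\tau)$.

That proposition, applied to $\mathcal P^*$, gives $|(h,f)|\le o(1)\|e^\varphi\mathcal P^*h\|$ for $h\in C_c^\infty$. By Hahn–Banach, there is $r$ with $\mathcal Pr=f$ and $\|e^{-\varphi}r\|=o(1)$. By (2.1), $e^{-\varphi}r\in H^2$. Pairing the equation with $e^{-2\varphi}r$ gives
$$
\|e^{-\varphi}\nabla r\|\le C\tau\|e^{-\varphi}r\|+C\tau^{-1}\|e^{-\varphi}f\|=o(\tau).
$$
Take $a_\tau=a^j+e^{-\tau\theta\cdot x}r$. ∎

### 3.3. Physical amplitudes for elasticity

Fix a normalized $\theta$. Call $y\in\mathcal M$ a *physical amplitude* if there are solutions of $Pu_\tau=0$ such that
$$
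\|e^{-\tau\theta\cdot x}S^*u_\tau-y\|_{-N}\to0\quad\text{for some }N .\tag{3.3}
$$
Physical amplitudes form a vector space. Dividing the conjugated equation $M^*S^*u_\tau=0$ by $\tau$ and taking distributional limits shows that they solve (2.8).

Write $\theta^\perp=\mathsf N_\theta\oplus\mathbb C\theta$, where $\mathsf N_\theta=\{\beta:\theta\cdot\beta=\bar\theta\cdot\beta=0\}$.

**Theorem 3.5.**

*(a) Every solution of (2.8) in $\mathcal M$ of the form $(\gamma\theta,\eta)$ is physical.*

*(b) Let $\beta$ take values in $\mathsf N_\theta$, with $D_\theta\beta=0$ and $\partial^\alpha\beta\in\mathcal M$ for $|\alpha|\le2$. Then there is a physical amplitude of the form $(\beta+\gamma\theta,\eta)$.*

*(c) Every $Y_\theta$-valued solution of (2.8) in $\mathcal M$ is a limit of physical amplitudes in some norm $\|\cdot\|_{-N}$.*

*Proof.* (a) The transport equations of $M$ are
$$
2D_\theta v=(\theta\cdot v)\nabla\ell-fF\theta,\qquad2D_\theta f=-d\,\theta\cdot v .\tag{3.4}
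$$
Set $f=\gamma/c$ and $v^0=-\eta\bar\theta/(2c)$, so that $\theta\cdot v^0=-\eta/c$. By (2.8),
$$
2D_\theta f=-d\,\theta\cdot v^0,\qquad2D_\theta(\theta\cdot v^0)=(\theta\cdot v^0)D_\theta\ell-f\,\theta\cdot F\theta .
$$
Hence $r=(\theta\cdot v^0)\nabla\ell-fF\theta-2D_\theta v^0$ belongs to $\mathcal M$ and takes values in $\theta^\perp$. Lemma 3.2(b) gives a $\theta^\perp$-valued $v^1\in\mathcal M$ with $2D_\theta v^1=r$.

Then $Z=(v^0+v^1,f)$ solves (3.4), and $J_\theta Z=(\gamma\theta,\eta)$. Take $Z_\tau\Rightarrow Z$ from Theorem 3.4. By (2.6)–(2.7), the solutions $u_\tau=\tau^{-1}T(e^{\tau\theta\cdot x}Z_\tau)$ satisfy (3.3).

(b) The field $Z^0=(\beta,0)$ solves (3.4), and $J_\theta Z^0=0$. By Lemma 3.2(b), choose $Z^1=(v^1,f^1)\in\mathcal M$ with
$$
(2D_\theta+\mathsf A_\theta)Z^1=-MZ^0 .
$$
Theorem 3.4 gives $Z^1_\tau\Rightarrow Z^1$ such that $M$ annihilates $e^{\tau\theta\cdot x}(Z^0+\tau^{-1}Z^1_\tau)$. Let $u_\tau$ be the image of this field under $T$. Then
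$$
e^{-\tau\theta\cdot x}S^*u_\tau=JZ^0+J_\theta Z^1_\tau+\tau^{-1}JZ^1_\tau\longrightarrow JZ^0+J_\theta Z^1 .
$$
The vector component of the limit is $\beta+cf^1\theta$.

(c) Write the solution as $y=(\beta+\gamma\theta,\eta)$. Equation (2.8) says that $D_\theta\beta=0$ and
$$
\mathcal L_\theta(\gamma\theta,\eta)=\tfrac12\big(-(\nabla\ell\cdot\beta)\theta,\ \theta\cdot F\beta\big).
$$
The mollifications $\beta_j$ of $\beta$ satisfy the hypotheses of (b) and converge to $\beta$ in $\|\cdot\|_{-N}$ for large $N$. Solve the displayed equation with $\beta_j-\beta$ in place of $\beta$, using Lemma 3.2(b), and add the result and $(\beta_j-\beta,0)$ to $y$.

This gives solutions $y_j$ of (2.8) with $\mathsf N_\theta$-component $\beta_j$, and $y_j\to y$ in $\|\cdot\|_{-N-1}$. Each $y_j$ is the sum of an amplitude from (b) and one from (a). ∎

## 4. Matrix moments and relative transport

### 4.1. Spaces of prescribed exponential growth

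The CGO solutions grow much faster than $W$ decays. To connect them with the scattering data, we use spaces indexed by balls of growth exponents.

For an open ball $K=B(b_0,r)\subset\mathbb R^n$, define
$$
\mathcal E^j(K)=\bigcap_{0\le t<r}e^{-b_0\cdot x-t\langle x\rangle}H^j,\qquad\mathcal G^j(K)=\bigcup_{0\le t<r}e^{b_0\cdot x+t\langle x\rangle}H^j .
$$
The first is a Fréchet space with norms $|v|_{j,t}=\|e^{b_0\cdot x+t\langle x\rangle}v\|_{H^j}$. The dual of $\mathcal E^0(K)$ is $\mathcal G^0(K)$. If $K'\subset K$, then $\mathcal E^j(K)\subset\mathcal E^j(K')$ and $\mathcal G^j(K')\subset\mathcal G^j(K)$. Put
$$
\mathcal N(P,K)=\{u\in\mathcal G^0(K):Pu=0\}.
$$
By (2.1), this space is contained in $\mathcal G^2(K)$.

We use the Paley–Wiener characterization: $v\in\mathcal E^j(K)$ exactly when its Fourier–Laplace transform $\hat v$ is holomorphic in $\mathbb R^n+iK$ and $\int\langle\xi\rangle^{2j}|\hat v(\xi+ib)|^2d\xi$ is locally bounded for $b\in K$. Set
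$$
\Sigma_l(K)=\{\zeta\in\mathbb R^n+iK:\zeta\cdot\zeta=k_l^2\}.
$$

**Lemma 4.1.** *The map $P_0:\mathcal E^2(K)\to\mathcal E^0(K)$ is injective. Its range is the closed subspace of all $g$ such that $Q_l\hat g=0$ on $\Sigma_l(K)$ for every $l$.*

*It suffices to check this vanishing on $\Sigma_l(K')$ for one ball $K'\subset K$. If $0\in K$, it also suffices that $g$ be orthogonal to all plane waves, and then the preimage of $g$ is $R^+g=R^-g$.*

*Proof.* By (1.5), the equation $P_0v=g$ is equivalent to
$$
\hat v=\sum_l\frac{Q_l\hat g}{\zeta\cdot\zeta-k_l^2}.
$$
The quadrics are smooth and disjoint. The right side is therefore holomorphic exactly under the stated condition. The Paley–Wiener bounds then hold, because $P_0(\xi+ib)^{-1}=O(|\xi|^{-2})$ for large $\xi$.

A point $\xi+ib$ lies in $\Sigma_l(K)$ exactly when
$$
b\in K,\qquad\xi\cdot b=0,\qquad|\xi|^2=k_l^2+|b|^2 .
$$
Over the connected set $K\setminus\{0\}$, these points form a bundle with fiber $S^{n-2}$, which is connected since $n\ge3$. The points over $b=0$, if any, lie in its closure. Thus $\Sigma_l(K)$ is a connected complex manifold.

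The set $\Sigma_l(K')$ is a nonempty open subset of it. If $0\in K$, the real sphere is a totally real submanifold of maximal dimension. Both are uniqueness sets for holomorphic functions. Finally, orthogonality to plane waves means that $Q_l\hat g=0$ on the real spheres, and in that case the prescriptions $\mp i0$ have no effect. ∎

Call a ball *small* if its radius is at most $\delta/4$. For small $K$, a differential operator of order at most two with coefficients $O(e^{-\delta|x|})$ maps $\mathcal G^2(K)$ into $\mathcal E^0(-K)$. Any two small balls are joined by a finite *chain* of small balls in which, of any two consecutive balls, one contains the other.

**Lemma 4.2.** *Let $P$ be either model, and let $K'\subset K$ be small balls.*

*(a) If $v\in\mathcal E^2(K')$ and $Pv\in\mathcal E^0(K)$, then $v\in\mathcal E^2(K)$.*

*(b) The operator $P$ is injective on $\mathcal E^2(K)$.*

*(c) A function $f\in\mathcal E^0(K)$ is orthogonal to $\mathcal N(P,K)$ if and only if $f\in P\mathcal E^2(K)$.*

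*(d) If $f\in\mathcal E^0(K)$ is orthogonal to $\mathcal N(P,K')$, then it is orthogonal to $\mathcal N(P,K)$.*

*Proof.* (a) Every point of $K$ is within $\delta/2$ of the center of $K'$, so $Wv\in\mathcal E^0(K)$. Thus $g=P_0v$ lies in $\mathcal E^0(K)$, and $Q_l\hat g=0$ on $\Sigma_l(K')$. By Lemma 4.1, $g$ has a preimage in $\mathcal E^2(K)$. Injectivity on $\mathcal E^2(K')$ identifies it with $v$.

(b) If $Pv=0$, applying (a) along chains shows that $v\in\mathcal E^2(K'')$ for every small ball $K''$. Hence $e^\varphi v\in H^2$ for the weights of Proposition 3.1. For (1.1), that proposition gives $v=0$.

For (1.3), elliptic regularity gives the same decay for all derivatives of $v$. The function $\Omega^{-1}S^*v$ is annihilated by $(\Omega M\Omega^{-1})^*$, so Proposition 3.1 gives $S^*v=0$. Hence $v=0$.

(c) By Hahn–Banach, it suffices to show that the range is closed. Let $\varphi=b_0\cdot x-\delta\langle x\rangle/2$. Lemma 4.1, the open mapping theorem and (2.1) give, for each $t<r$, some $t'<r$ with
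$$
|v|_{2,t}\le C|P_0v|_{0,t'}\le C|Pv|_{0,t'}+C\|e^\varphi v\|_{H^2}\le C|Pv|_{0,t'}+C\|e^\varphi v\| .\tag{4.1}
$$
Suppose that $Pv_j$ converges in $\mathcal E^0(K)$. If $\|e^\varphi v_j\|$ is bounded, then (4.1) and Rellich's theorem give a subsequence for which $e^\varphi v_j$ converges in $L^2$. By (4.1) again, that subsequence converges in $\mathcal E^2(K)$.

If $\|e^\varphi v_j\|$ were unbounded, the same argument applied to a normalized subsequence would give a nonzero element of the kernel. This contradicts (b).

(d) By (c), $f=Pv$ with $v\in\mathcal E^2(K')$. By (a), $v\in\mathcal E^2(K)$. Apply (c) again. ∎

### 4.2. Continuation of the orthogonality identity

From now on, $P_1$ and $P_2$ are two operators of the same model, with the same $P_0$ and the same scattering amplitude.

**Theorem 4.3.** *For every small ball $K$,*
$$
\big((P_1-P_2)u,v\big)=0,\qquad u\in\mathcal N(P_1,K),\quad v\in\mathcal N(P_2,-K).\tag{4.2}
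$$

*Proof.* The decay of the coefficients allows $P_1-P_2$ to be moved from either factor to the other.

First let $K=K_0=B(0,\delta/4)$. Fix $v\in\mathcal N(P_2,K_0)$ and put $f=(P_1-P_2)v\in\mathcal X$. Let $u_1,u_2$ be the scattering solutions with incident plane wave $u_0$. Equality of the amplitudes says that $W_1u_1-W_2u_2$ is orthogonal to all plane waves. Lemma 4.1 gives
$$
u_2-u_1=R^+(W_1u_1-W_2u_2)\in\mathcal E^2(K_0).
$$
Therefore $(u_1,f)=(P_2(u_2-u_1),v)=0$.

By Proposition C.1, write $f=g+W_1R^-g$ with $g\in\mathcal X$. Then
$$
0=(u_1,f)=(u_1+R^+W_1u_1,g)=(u_0,g)
$$
for every plane wave. Hence $R^-g\in\mathcal E^2(K_0)$. Since $f=P_1R^-g$, it is orthogonal to $\mathcal N(P_1,K_0)$. This proves (4.2) for $K_0$.

Now let $K'\subset K$ be small. The identity for $K$ implies that for $K'$ by inclusion. Conversely, suppose that it holds for $K'$.

For $v\in\mathcal N(P_2,-K')$, apply Lemma 4.2(d) to $(P_1-P_2)v\in\mathcal E^0(K)$. This extends (4.2) to all $u\in\mathcal N(P_1,K)$. For each such $u$, apply the same lemma to $(P_1-P_2)u\in\mathcal E^0(-K)$. This extends it to all $v\in\mathcal N(P_2,-K)$.

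The identity thus passes along every chain starting at $K_0$. ∎

### 4.3. Complete matrix moments

If $a\in\mathcal M$ and $\theta=e+ie'$, then $e^{\tau\theta\cdot x}a\in\mathcal G^0(K)$ for every ball $K$ centered at $\tau e$. Thus (4.2) applies to the solutions of Section 3 in the directions $\theta$ and $-\bar\theta$. Their exponential factors cancel in the pairing.

**Proposition 4.4.** *Let $\theta$ be a null vector.*

*(a) For (1.1), put $\mathcal T_j=D_\theta+i\theta\cdot A_j$. If $a,b\in\mathcal M$ satisfy $\mathcal T_1a=0$ and $\mathcal T_2^*b=0$, then*
$$
\big(\theta\cdot(A_1-A_2)a,b\big)=0 .
$$

*(b) For (1.3), let $y,Z\in\mathcal M$ satisfy $\mathcal L_{1,\theta}y=0$ and $\mathcal L_{2,\theta}^*Z=0$, with $y$ taking values in $Y_\theta$. Then*
$$
\big((\mathsf A_{1,\theta}-\mathsf A_{2,\theta})^Ty,Z\big)=0 .
$$

*Proof.* We may normalize $\theta$.

(a) The operator $\mathcal T_2^*$ is the transport operator of $-P_2$ in the direction $-\bar\theta$. Insert the solutions $e^{\tau\theta\cdot x}a_\tau$ and $e^{-\tau\bar\theta\cdot x}b_\tau$ of Theorem 3.4 into (4.2). Since
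$$
P_1-P_2=-2i(A_1-A_2)\cdot\nabla+O(e^{-\delta|x|}),
$$
division by $\tau$ and passage to the limit give the claim.

(b) Let $K$ be small, let $u\in\mathcal N(P_1,K)$, and let $\tilde Z\in\mathcal G^0(-K)$ solve $M_2\tilde Z=0$. By elliptic regularity, $(M_1-M_2)\tilde Z$ and $(T_1-T_2)\tilde Z$ belong to every $\mathcal E^j(K)$. Also $T_2\tilde Z\in\mathcal N(P_2,-K)$. Proposition 2.1 gives
$$
\begin{aligned}
\big(S_1^*u,(M_1-M_2)\tilde Z\big)&=(u,S_1M_1\tilde Z)\\
&=-\big(u,(P_1-P_2)T_2\tilde Z\big)-\big(u,P_1(T_1-T_2)\tilde Z\big).
\end{aligned}
$$
The last two terms vanish by (4.2) and Lemma 4.2(c), respectively.

If $y$ is physical, take $u=u_\tau$ from (3.3) and $\tilde Z=e^{-\tau\bar\theta\cdot x}Z_\tau$ from Theorem 3.4. The operator $M_1-M_2$ has order one and exponentially decaying coefficients. Dividing by $\tau$ and taking the limit proves the identity for physical $y$. Theorem 3.5(c) gives the general case. ∎

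### 4.4. Relative transport from the moments

The moments are exactly the compatibility conditions for solving the relative equation with decay.

**Proposition 4.5.** *Let $\mathcal T_1,\mathcal T_2$ be transport operators in the same direction, and let $|\Phi|\le Ce^{-\delta|x|}$. Suppose that $(\Phi a,b)=0$ for all $a,b\in\mathcal M$ with $\mathcal T_1a=0$ and $\mathcal T_2^*b=0$. Then $\mathcal T_{21}w=\Phi$ has a unique solution $w\in\mathcal D$.*

*Proof.* Let $\Xi\in\mathcal M$ solve
$$
\mathcal T_{21}^*\Xi=-D_{\bar\theta}\Xi+\Gamma_2^*\Xi-\Xi\Gamma_1^*=0 .
$$
Take $\chi_l,X_l$ from Lemma 3.3(a) for $\mathcal T_1$. Since $D_{\bar\theta}(X_l^*)^{-1}=\Gamma_1^*(X_l^*)^{-1}$, the columns of $\chi_l\Xi(X_l^*)^{-1}$ are annihilated by $\mathcal T_2^*$. The columns of $\chi_lX_l$ are annihilated by $\mathcal T_1$. All these columns belong to $\mathcal M$.

Applying the hypothesis to corresponding columns and summing gives
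$$
0=\int\chi_l^2\operatorname{tr}\big(X_l^{-1}\Xi^*\Phi X_l\big)\,dx=\int\chi_l^2\operatorname{tr}(\Xi^*\Phi)\,dx .
$$
Since $\operatorname{tr}(\Xi^*\Phi)$ is integrable, summation over $l$ gives $(\Phi,\Xi)=0$.

By Hahn–Banach, for each $N\ge N_0+1$ there are $w_j\in C_c^\infty$ with $\|\mathcal T_{21}w_j-\Phi\|_{N+1}\to0$. By Lemma 3.2(a), they converge in $\|\cdot\|_N$ to a solution. The same lemma, with index $N_0$, shows that this solution is independent of $N$ and unique. ∎

### 4.5. Holomorphic dependence on the null direction

Fix an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$. The null vectors in the complex span of $e_1,e_2,e_3$ are
$$
\theta(s)=(s_1^2-s_2^2)e_1+i(s_1^2+s_2^2)e_2+2s_1s_2e_3,\qquad s\in\mathbb C^2\setminus\{0\}.
$$
The following argument places the transverse derivatives on a test function. It therefore requires no smoothness of the source.

**Proposition 4.6.** *For $s\ne0$, let $\mathcal T_s=D_{\theta(s)}+\Gamma_s$ be a transport operator, and let $\Phi_s\in\mathcal D$. Assume that $\Gamma_s$ and $\Phi_s$ are polynomials in $s$, and that $w_s\in\mathcal D$ solves $\mathcal T_sw_s=\Phi_s$. Then $s\mapsto(w_s,h)$ is holomorphic on $\mathbb C^2\setminus\{0\}$ for every $h\in C_c^\infty$.*

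*Proof.* By Lemma 3.2(a), each norm $\|w_s\|_N$ is locally bounded in $s$. Fix $s$ and $h$. By Lemma 3.3(b), choose $b$ with $\mathcal T_s^*b=h$ and $b,\nabla b\in\mathcal M$. Integration by parts gives
$$
(w_{s'}-w_s,h)=(\Phi_{s'}-\Phi_s,b)-\big(w_{s'},(\mathcal T_{s'}-\mathcal T_s)^*b\big).\tag{4.3}
$$
The right side is $O(|s'-s|)$. Since $h$ is arbitrary, $w_{s'}\to w_s$ weakly for each norm $\|\cdot\|_N$.

We may therefore replace $w_{s'}$ by $w_s$ on the right of (4.3), with an error $o(|s'-s|)$. The resulting expression is a holomorphic polynomial in $s'$. This proves complex differentiability at $s$. ∎

By Hartogs' theorem, a holomorphic function on $\mathbb C^2\setminus\{0\}$ is entire. If it is homogeneous of degree zero, it is constant. If it is homogeneous of negative degree, it vanishes.

## 5. Rigidity of the relative transport

### 5.1. Recovery of the connection

**Theorem 5.1.** *Under the hypotheses of Theorem 1.1, there is a unitary $G$, with the decay stated there, such that*
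$$
\nabla G+iA_2G-iGA_1=0 .\tag{5.1}
$$

*Proof.* Propositions 4.4(a) and 4.5 give, for every null $\theta$, a unique $w_\theta\in\mathcal D$ with
$$
\theta\cdot\big(\nabla w_\theta+iA_2w_\theta-iw_\theta A_1\big)=i\theta\cdot(A_1-A_2).
$$
By uniqueness, $w_{\theta(s)}$ is homogeneous of degree zero. By Proposition 4.6, it is independent of $s$.

Thus $w_\theta=w_{\tilde\theta}$ whenever the real planes of $\theta$ and $\tilde\theta$ lie in a common three-dimensional subspace. Given any two planes, there is a third that meets each of them in at least a line. Hence $w_\theta=w$ is independent of $\theta$. Since null vectors span $\mathbb C^n$, the matrix $G=I+w$ satisfies (5.1).

Because the $A_j$ are Hermitian, (5.1) makes the Hilbert–Schmidt norm of $G$ constant. Hence $|\nabla G|+|\nabla^2G|\le Ce^{-\delta|x|}$, and $G$ converges along rays, uniformly and at the rate $e^{-\delta|x|}$. Since $G-I\in L^2$, all these limits equal $I$.

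Finally, $Y=G^*G-I$ satisfies $\nabla Y=-i[A_1,Y]$. Its Hilbert–Schmidt norm is constant and tends to zero, so $G$ is unitary. ∎

### 5.2. Recovery of the Lamé parameters

**Theorem 5.2.** *Under the hypotheses of Theorem 1.2, $\lambda_1=\lambda_2$ and $\mu_1=\mu_2$.*

*Proof.* Let $\theta=\theta(s)$. Let $\iota_s:\mathbb C^n\to Y_\theta$ be the isomorphism with columns
$$
(\partial_{s_1}\theta,0),\ (\partial_{s_2}\theta,0),\ (e_4,0),\dots,(e_n,0),\ (0,1).
$$
By (2.8) and the identity $2\theta=s_1\partial_{s_1}\theta+s_2\partial_{s_2}\theta$, we have $\mathcal L_{1,\theta}\iota_s=\iota_s\mathcal T_{1,s}$ for a transport operator $\mathcal T_{1,s}$ polynomial in $s$.

By Proposition 4.4(b), we may apply Proposition 4.5 to $\mathcal T_{1,s}$, $\mathcal L_{2,\theta}$ and
$$
\Phi_s=\tfrac12(\mathsf A_{2,\theta}-\mathsf A_{1,\theta})^T\iota_s .
$$
Let $w_s\in\mathcal D$ be the solution. Then $H_\theta=(\iota_s+w_s)\iota_s^{-1}$ satisfies
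$$
\mathcal L_{2,\theta}H_\theta=H_\theta\mathcal L_{1,\theta}\tag{5.2}
$$
on smooth $Y_\theta$-valued functions. By uniqueness, $H_\theta$ depends only on the line $\mathbb C\theta$. The columns of $w_s$ are therefore homogeneous of degree one or zero, like those of $\iota_s$.

We claim that $H_\theta$ preserves the vector component $p$. For $\nu\in\theta^\perp$, put $\pi_\nu(p,\eta)=\nu\cdot p$. By (2.8), $\pi_\nu\mathsf A_{j,\theta}^T=0$. Hence $\pi_\nu w_s$ solves a homogeneous transport equation, and it vanishes by Lemma 3.2(a).

The vector component of each column of $w_s$ therefore lies in $(\theta^\perp)^\perp=\mathbb C\theta$. Write it as $\gamma_s\theta(s)$. Then $\gamma_s$ is homogeneous of degree $-1$ or $-2$. By Proposition 4.6 and local division by a nonzero component of $\theta(s)$, its pairings with test functions are holomorphic on $\mathbb C^2\setminus\{0\}$. Thus $\gamma_s=0$, which proves the claim.

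Write $H_\theta(p,\eta)=(p,\tilde\eta)$. The vector component of (5.2) now reads
$$
d_2\tilde\eta-\nabla\ell_2\cdot p=d_1\eta-\nabla\ell_1\cdot p .
$$
Since $d_j>0$, we may use $p$ and $q=d_j\eta-\nabla\ell_j\cdot p$ as coordinates for the $j$th medium. In these coordinates $H_\theta$ is the identity. By (5.2), the two transport systems on $Y_\theta$ then have the same coefficients.

To compute them on fields with $p=\gamma\theta$, write $D=D_\theta$ and use
$$
2Dd/d=2D\log\kappa+D\ell,\qquad d\,\theta\cdot F\theta=2\kappa\big(D^2\ell-(D\ell)^2\big).
$$
System (2.8) becomes $2D\gamma=q$ and
$$
2Dq=2(D\log\kappa)\,q+\big[2(\kappa-1)D^2\ell+(1-2\kappa)(D\ell)^2+2(D\log\kappa)D\ell\big]\gamma .
$$

The basis $e_1,\dots,e_n$ was arbitrary, so the comparison holds for every null $\theta$. Equality of the coefficients of $q$ gives $\nabla\log(\kappa_1/\kappa_2)=0$. The limits at infinity agree, and hence $\kappa_1=\kappa_2=\kappa$.

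Equality of the coefficients of $\gamma$ shows that $r=D(\ell_1-\ell_2)\in\mathcal D$ satisfies
$$
Dr-\frac{(1-2\kappa)D(\ell_1+\ell_2)+2D\log\kappa}{2(1-\kappa)}\,r=0 .
$$
Lemma 3.2(a) gives $r=0$. Thus $\ell_1-\ell_2$ is constant, and it vanishes at infinity. Therefore $\mu_1=\mu_2$. The formula $\lambda+2\mu=\mu/(1-\kappa)$ gives $\lambda_1=\lambda_2$. ∎

## 6. Proofs of the main theorems

Only the zeroth-order coefficients remain to be determined.

*Proof of Theorem 1.1.* Take $G$ from Theorem 5.1. Then
$$
P_2'=G^*P_2G=P_1+\Phi,\qquad\Phi=G^*V_2G-V_1 .
$$
Let $K$ be small, $u\in\mathcal N(P_1,K)$ and $v\in\mathcal N(P_2',-K)$. Then $Gv\in\mathcal N(P_2,-K)$ and $(G-I)u\in\mathcal E^2(-K)$. Theorem 4.3 and Lemma 4.2(c) give
$$
(\Phi u,v)=\big((P_2-P_1)u,Gv\big)+\big(P_2(G-I)u,Gv\big)=0 .
$$
Inserting the solutions of Theorem 3.4 and taking the limit verifies the hypothesis of Proposition 4.5 for $\mathcal T_1=\mathcal T_2=D_\theta+i\theta\cdot A_1$. Hence there is a unique $w_s\in\mathcal D$ with
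$$
\theta(s)\cdot\big(\nabla w_s+i[A_1,w_s]\big)=\Phi .
$$
It is homogeneous of degree $-2$ in $s$, so Proposition 4.6 forces $w_s=0$. Thus $\Phi=0$. Together with (5.1), this proves the theorem. ∎

*Proof of Theorem 1.2.* By Theorem 5.2, $P_1-P_2=-\omega^2(\rho_1-\rho_2)$. Fix $t\in\mathbb R$ and a real unit vector $\nu$. Choose a normalized $\theta$ with $\theta\cdot\nu=0$.

Theorem 3.5(b) gives a physical amplitude for the first medium in the direction $\theta$, and one for the second in the direction $-\bar\theta$, with vector components
$$
p_1=e^{it\nu\cdot x}\nu+\gamma_1\theta,\qquad p_2=\nu+\gamma_2\bar\theta .
$$
They satisfy $p_2^*p_1=e^{it\nu\cdot x}$. Insert the corresponding solutions into (4.2) and pass to the limit using (3.3). We obtain
$$
\int_{\mathbb R^n}\frac{\rho_1-\rho_2}{\mu}\,e^{it\nu\cdot x}\,dx=0 .
$$
Since $t\nu$ is arbitrary, $\rho_1=\rho_2$. ∎

## Appendix A. The global Carleman estimate

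*Proof of Proposition 3.1.* First consider the scalar operator $\Delta+E_0$, where $E_0$ is a real constant. Constants below are independent of $N$ and $\tau$, and $\tau\ge N\ge1$. For $v\in C_c^\infty$, put
$$
w=e^\varphi v,\qquad\mathsf E=\|\sigma\nabla w\|^2+\tau^2\|\sigma w\|^2 .
$$
The conjugated operator is the sum of
$$
\mathcal S=\Delta+|\nabla\varphi|^2+E_0,\qquad\mathcal A=-2\nabla\varphi\cdot\nabla-\Delta\varphi .
$$
Integration by parts gives
$$
\begin{aligned}
\|e^\varphi(\Delta+E_0)v\|^2={}&\|\mathcal Sw\|^2+\|\mathcal Aw\|^2-\int\Delta^2\varphi\,|w|^2\\
&+4\int\big(\nabla^2\varphi(\nabla w,\nabla\bar w)+\nabla^2\varphi(\nabla\varphi,\nabla\varphi)|w|^2\big).
\end{aligned}\tag{A.1}
$$

Set $t=|\nabla\varphi|$, $\nu=\nabla\varphi/t$ and $\vartheta=(\hat x\cdot\nu)^2$. By (3.1), $\tau/2\le t\le3\tau/2$ and $|\nabla\nu|\le C$. Splitting $\hat x$ into components parallel and orthogonal to $\nu$ gives
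$$
|\hat x\cdot\nabla w|^2\le\tfrac76(1-\vartheta)|\nabla w|^2+7|\nu\cdot\nabla w|^2 .
$$
With $\varpi=\frac74\vartheta-\frac78$, the second line of (A.1) is therefore at least
$$
2N\int\sigma^2\Big[\tfrac18\big(|\nabla w|^2+t^2|w|^2\big)+\varpi\big(|\nabla w|^2-t^2|w|^2\big)-11|\nu\cdot\nabla w|^2\Big].
$$

The last two terms are controlled by $\mathcal S$ and $\mathcal A$. Since $|\nabla(\sigma^2\varpi)|\le C\sigma^2$, pairing $\mathcal Sw$ with $\sigma^2\varpi w$ gives
$$
\Big|\int\sigma^2\varpi\big(|\nabla w|^2-t^2|w|^2\big)\Big|\le C\big(\|\mathcal Sw\|+\|\sigma\nabla w\|+\|\sigma w\|\big)\|\sigma w\|\le\frac C\tau\big(\|\mathcal Sw\|^2+\mathsf E\big).
$$
Also $|\Delta\varphi|+|\Delta^2\varphi|\le CN\sigma^2$. Hence
$$
\int\sigma^2|\nu\cdot\nabla w|^2\le\frac C{\tau^2}\big(\|\mathcal Aw\|^2+\mathsf E\big),\qquad\int|\Delta^2\varphi||w|^2\le\frac{CN}{\tau^2}\mathsf E .
$$
Substitution in (A.1) yields
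$$
\|e^\varphi(\Delta+E_0)v\|^2\ge\Big(1-\frac{CN}\tau\Big)\big(\|\mathcal Sw\|^2+\|\mathcal Aw\|^2\big)+N\Big(\frac1{16}-\frac C\tau\Big)\mathsf E .
$$
When $\tau/N$ is large, it follows that
$$
\tau\|\sigma e^\varphi v\|+\|\sigma e^\varphi\nabla v\|\le CN^{-1/2}\|e^\varphi(\Delta+E_0)v\| .
$$

Apply this to each component of $\Delta+E_\infty$. The remaining terms of $\mathcal Pv$ are bounded by $C\sigma(|\nabla v|+|v|)$ and are absorbed for large $N$. Density extends the estimate to $e^{-\varphi}H^2$. ∎

## Appendix B. Transport frames on entire leaves

We use the Birkhoff–Grothendieck theorem [12]: every holomorphic vector bundle on the Riemann sphere is a direct sum of line bundles $\mathcal O(j)$. In particular, it has a holomorphic frame over $\mathbb C$ that is meromorphic at infinity.

*Proof of Lemma 3.3.* After scaling and conjugation by (3.2), we may assume that
$$
\mathcal T=2(\partial_{\bar z}+B),\qquad|B|+|\nabla B|\le Ce^{-\delta|x|/2}.
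$$
Let $\mathcal C$ be convolution with $(\pi z)^{-1}$ on a leaf. For a bounded integrable matrix $B'(z)$, put
$$
[B']=\sup_z\frac1\pi\int_{\mathbb C}\frac{|B'(z')|}{|z-z'|}\,dA(z'),
$$
using the operator norm. If $[B']\le1/3$, the Neumann series solves $Y=I-\mathcal C(B'Y)$ in bounded continuous matrices. The solution satisfies
$$
(\partial_{\bar z}+B')Y=0,\qquad|Y-I|\le\tfrac12,\tag{B.1}
$$
and its dependence on $B'$ is Lipschitz for the norm $[\,\cdot\,]$.

(a) Fix $x_0'$ and put $B_0=B(\cdot,x_0')$. Cover $\mathbb C$ by the exterior $O_\infty$ of a large disk and finitely many small disks, so that $[\mathbf 1_OB_0]\le1/3$ for each member $O$ of the cover. Let $Y_O$ be the corresponding solutions (B.1).

The matrices $Y_O^{-1}Y_{O'}$ are holomorphic on overlaps. After adjoining $\infty$ to $O_\infty$, they define a holomorphic bundle on the sphere. The frame given by the Birkhoff–Grothendieck theorem corresponds to a continuous invertible $X^0$ on $\mathbb C$ such that $(\partial_{\bar z}+B_0)X^0=0$ and $Y_{O_\infty}^{-1}X^0$ is meromorphic at infinity. Thus $X^0$ and its inverse are polynomially bounded.

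Now set
$$
B'_{x'}=(X^0)^{-1}\big(B(\cdot,x')-B_0\big)X^0 .
$$
Exponential decay gives $[B'_{x'}-B'_{x''}]\le C|x'-x''|$. For $x'$ near $x_0'$, let $Y_{x'}$ be the solution (B.1) for this coefficient. Then $X=X^0Y_{x'}$ solves $\mathcal TX=0$. The matrices $X^{\pm1}$ and their Lipschitz constants in $x'$ are polynomially bounded in $z$. A quadratic partition of unity subordinate to these neighborhoods proves (a).

(b) Set
$$
b=\tfrac12\sum_l\chi_l^2X_l\,\mathcal C(X_l^{-1}h).
$$
The sum is finite, and $\mathcal Tb=h$. The preceding bounds give $b,\nabla_{x'}b\in\mathcal M$, and the equation gives $\partial_{\bar z}b\in\mathcal M$. The Plancherel identity $\|\partial_zf\|=\|\partial_{\bar z}f\|$, applied to $f=e^{-N\langle x\rangle^{1/2}}b$, gives $\partial_zb\in\mathcal M$. ∎

## Appendix C. The direct scattering problem

We use the limiting absorption principle [1]: the operators $(-\Delta-k^2\mp i0)^{-1}$ are bounded from $\langle x\rangle^{-1}L^2$ to $\langle x\rangle H^2$. The same holds for $R^\pm$, since (1.5) is a symbol of order $-2$ outside a compact set. The proof below uses Lemmas 4.1 and 4.2, which do not depend on scattering solutions.

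**Proposition C.1.** *For both models, $I+WR^\pm$ is invertible on $\mathcal X$.*

*Proof.* For large $t$, Gårding's inequality for the conjugated operators and (2.1) show that $P+t$ and $P_0+t$ are isomorphisms from $e^{-\delta\langle x\rangle/2}H^2$ onto $\mathcal X$. Write $R_t=(P_0+t)^{-1}$. From $R^\pm=R_t+tR_tR^\pm$ we obtain
$$
I+WR^\pm=(P+t)R_t+tWR_tR^\pm .
$$
The first term is an isomorphism of $\mathcal X$. The second is compact, because $R_tR^\pm$ maps $\mathcal X$ into $\langle x\rangle H^4$, which embeds compactly in $e^{\delta\langle x\rangle/2}H^2$. It remains to prove injectivity.

Suppose that $g+WR^\pm g=0$, and put $v=R^\pm g$. Since $W$ is symmetric, $(v,g)=-(v,Wv)$ is real. Hence
$$
0=\pm\operatorname{Im}(R^\pm g,g)=(2\pi)^{-n}\sum_l\frac\pi{2k_l}\int_{|\xi|=k_l}\hat g^*Q_l\hat g\,dS .
$$
The matrices $Q_l$ are nonnegative on these spheres, so $Q_l\hat g=0$ there. Lemma 4.1 gives $v\in\mathcal E^2(B(0,\delta/4))$. Since $Pv=0$, Lemma 4.2(b) gives $v=0$, and therefore $g=P_0v=0$. ∎
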